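\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[matrix,arrow]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\bSH}{\mathbf{SH}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\p}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\fib}{fib}

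\title[Symplectic homology with arbitrary coefficients]{The Eilenberg--Steenrod axioms for symplectic homology with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cieliebak and Oancea proved that symplectic homology of pairs of filled Liouville cobordisms satisfies the homotopy, exactness and excision axioms over a field. We determine all coefficient groups for which their theorem is true. Homotopy and excision always hold. Exactness holds if and only if the group is algebraically compact, so it holds over $\Z/m$ and the $p$-adic integers and fails over $\Z$. In each dimension $2n\ge6$, one cobordism with a single handle detects every failure. Taking the limit at chain level restores all three axioms for all coefficients.

The counterexample rests on the construction of compact Weinstein domains whose symplectic homology vanishes modulo every prime but not over $\Q$.
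\end{abstract}

\maketitle

\section{Introduction}

We start with an older story. When Eilenberg and Steenrod tested their axioms on the homology theories then in use, one theory did not pass. \v Cech homology is an inverse limit of homology groups, and its sequence for a compact pair, while exact over a field, need not be exact over $\Z$~\cite{ES}. There are two remedies. One can restrict the coefficients, and the right class is that of algebraically compact groups~\cite{Gar}. Or one can take the limit before taking homology, which leads to Steenrod homology~\cite{Mil}. We show that symplectic homology of Liouville cobordisms is in the same position. In topology the counterexamples are solenoids. Here the main difficulty is to produce the same algebra from a smooth compact manifold.

Let us recall the groups in question~\cite{CO}. A \emph{filled Liouville cobordism} is a Liouville cobordism $W$ together with a Liouville domain $F$ bounded by $\p^-W$, so that $X=F\circ W$ is a Liouville domain. A \emph{pair} $(W,V)$ is a decomposition $W=W^{bottom}\circ V\circ W^{top}$. A morphism $(W,V)\to(W',V')$ is an exact codimension zero embedding $X\to X'$ which takes $W$ into $W'$ and $V$ into $V'$. For an abelian group $G$ one sets
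\begin{equation}\label{eq:CO}
SH_*(W,V;G)=\varinjlim_{b\to\infty}\ \varprojlim_{a\to-\infty}\ \varinjlim_{\varphi}\ \varprojlim_{\psi}\ FH_*^{(a,b)}(\varphi-\psi;G).
\end{equation}
Here $FH^{(a,b)}$ is Floer homology on the completion $\wh X$ in the action window $(a,b)$. The function $\varphi\ge0$ vanishes on $W$ and tends to infinity elsewhere, and $\psi\ge0$ vanishes off $V$ and tends to infinity on its interior.

The main theorem of Cieliebak and Oancea states that these groups satisfy the homotopy, exactness and excision axioms when $G$ is a field. They observe that homotopy invariance holds over any ring. Their proofs of the other two axioms use the exactness of inverse limits of finite dimensional vector spaces, and they suggest that general coefficients call for a definition at chain level. They give no example in which an axiom fails for~\eqref{eq:CO}.

An abelian group is \emph{algebraically compact} if it is a direct summand of a group which admits a compact Hausdorff group topology. Equivalently, it is the sum of a divisible group and a group $G'$ for which $G'\to\varprojlim G'/k!\,G'$ is an isomorphism~\cite[\S\S38--39]{Fu}.

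\begin{theorem}\label{thm:main}
For every abelian group $G$, the groups $SH_*(W,V;G)$ and the transfer maps $f_!$ form a contravariant functor on pairs of filled Liouville cobordisms, with the following properties.

{\rm(i)} {\sc(homotopy)} Morphisms which are homotopic through morphisms induce the same map.

{\rm(ii)} {\sc(exact triangle of a pair)} There is a functorial triangle
\begin{equation}\label{eq:triangle}
\vcenter{\xymatrix@C=6pt@R=16pt{
SH_*(W,V;G)\ar[rr]^{j_!}&&SH_*(W;G)\ar[dl]^{i_!}\\
&SH_*(V;G)\ar[ul]^-{\p}_-{[-1]}}}
\end{equation}
It is exact for all pairs if and only if $G$ is algebraically compact. More precisely, for each $n\ge3$ there is a pair $(W,V)$ of dimension $2n$, independent of $G$, whose triangle is exact only if $G$ is algebraically compact. In this pair $W$ is a Weinstein cobordism with one handle and a Weinstein filling, and $V$ is a collar of $\p^+W$.

{\rm(iii)} {\sc(excision)} For every cobordism triple $(W,V,U)$ the transfer map
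$$SH_*(W,V;G)\to SH_*(W\setminus\Int U,V\setminus\Int U;G)$$
is an isomorphism.
\end{theorem}

As in~\cite{CO}, the triangle~\eqref{eq:triangle} is the limit of the mapping cone triangles of the chain level transfer maps.

\smallskip\noindent{\bf Remark} (coefficients).
For a ring, the condition concerns only the additive group. It holds for algebras over a field, for $\Z/m$ and for the $p$-adic integers. It also holds for $\Q/\Z$ and $\R/\Z$. It fails for every proper subring of $\Q$ and for $\bigoplus_p\Z/p$.

\smallskip\noindent{\bf Remark} (grading).
Like~\cite{CO}, we assume $c_1(X)=0$. Gradings come from a trivialisation of the canonical bundle, which morphisms preserve up to homotopy. Our examples satisfy this assumption.

\smallskip
The second remedy is available as well.

\begin{theorem}\label{thm:derived}
For every abelian group $G$ there is a functor $\bSH_*(\,\cdot\,;G)$ which satisfies the homotopy, exactness and excision axioms. It fits into a natural exact sequence
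\begin{equation}\label{eq:Milnor}
0\to\varinjlim_b{\varprojlim_a}^1SH^{(a,b)}_{*+1}(W,V;G)\to\bSH_*(W,V;G)\to SH_*(W,V;G)\to0,
\end{equation}
whose first term vanishes if $G$ is algebraically compact.
\end{theorem}

Completing Floer complexes at chain level is a known technique, see Venkatesh~\cite{Ve} and Varolgunes~\cite{Var}, and our proof of excision adapts the Mayer--Vietoris argument of~\cite{Var}. What we need in addition is a comparison with~\eqref{eq:CO} that is valid for all $G$.

The necessity of the condition in Theorem~\ref{thm:main}(ii) requires new examples. They come from a geometric way of inverting an arbitrary matrix over a group ring.

\begin{theorem}\label{thm:local}
Let $M$ be a closed connected spin manifold of dimension $n\ge3$ with fundamental group $\pi$, and let $\Theta$ be an $\ell\times m$ matrix over $\Z\pi$. There is a Weinstein domain $X$, obtained from $D^*M$ by attaching handles of index $2$, and a Weinstein subdomain $F\subset X$, obtained by removing one critical handle after a Weinstein homotopy, such that for every field $\K$
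$$
SH_*(F;\K)\ne0\iff\Theta:E^m\to E^\ell\text{ is bijective for some $\K\pi$-module }E\neq0.
$$
\end{theorem}

\begin{corollary}\label{cor:rational}
In every dimension $2n\ge6$ there is a Weinstein domain $F$ such that $SH_*(F;\Z)$ is a nonzero $\Q$-vector space.
\end{corollary}

The closest earlier results are those of Abouzaid and Seidel~\cite{ASrec} in dimension at least $12$, and of Lazarev and Sylvan~\cite{LS} in dimension at least $10$. They invert \emph{finitely many} primes. For infinite sets of primes, \cite{ASrec} passes to Liouville manifolds of infinite type, and~\cite{LS} proposes an infinite intersection of subdomains. Corollary~\ref{cor:rational} inverts all primes with one compact domain. On the other hand, those two constructions preserve the diffeomorphism type, and ours does not.

We end with a word on the method. The idea of removing a Lagrangian disc is taken from~\cite{LS}, where the disc is the graph of a differential over a ball, as in~\cite{ASrec}. We use instead a graph over a handlebody, which can represent any matrix, and turn it into a disc with the coupled handles of Eliashberg, Ganatra and Lazarev~\cite{EGL}. These handles have index $2$, so they are subcritical precisely when $n\ge3$. This leaves one dimension undecided. For surfaces the triangle is exact for every $G$ (Remark~\ref{rmk:surfaces}). In dimension $4$ it is exact for algebraically compact $G$, and we do not know whether it can fail for other groups.

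\section{Symplectic homology at chain level}\label{sec:chain}

\subsection{Filtered Floer complexes}
We use the conventions of~\cite[\S2]{CO}. The action is $A_H(x)=\int x^*\lambda-\int H\,dt$. Neither the differential nor the continuation map $FC(H)\to FC(H')$ for $H\le H'$ increases it. Shifts are given by $C[k]_j=C_{j+k}$, and we write $\fib(u)=\mathrm{Cone}(u)[1]$ for a chain map $u$.

Let $X$ be a Liouville domain. A Hamiltonian on $\wh X$ is \emph{admissible} if it is nondegenerate and, on each end, linear in the radial coordinate $r$ with slope not in $\{0\}\cup\pm\Spec(\p X)$. Its Floer complex $FC(H)$ is taken over $\Z$. We write $H\prec H'$ if $\inf(H'-H)>0$.

For each chain $H_0\prec\dots\prec H_k$ choose a generic family of monotone continuation data, parametrised by a $(k-1)$-cube and compatible on its faces with the choices for shorter chains. Counting rigid solutions gives maps $FC(H_0)\to FC(H_k)$ of degree $k-1$ which do not increase the action. They form a homotopy coherent diagram, and choices made on a simplicial subset of the nerve can always be extended. For this standard construction see~\cite[\S4]{GPS20} and~\cite[\S3]{Var}.

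A \emph{profile} is a lower semicontinuous function $f:\wh X\to(-\infty,\infty]$ which on each end is either $+\infty$ or linear with admissible slope. Its complex is the homotopy colimit
$$
C(f)=\bigoplus_{H_0\prec\dots\prec H_k\prec f}FC(H_0)[-k],
$$
filtered by the action of the generators. We set $C^{(a,b)}=C^{<b}/C^{<a}$. These are complexes of free abelian groups, and $f\le g$ gives an inclusion $C(f)\subset C(g)$. The Hamiltonians $H\prec f$ form a directed set, so
$$
FH^{(a,b)}_*(f;G):=H_*\big(C^{(a,b)}(f)\otimes G\big)=\varinjlim_{H\prec f}FH^{(a,b)}_*(H;G).
$$
Adding a constant to a Hamiltonian lowers all actions by that constant. Hence
\begin{equation}\label{eq:shift}
f+(b-a)\le g\quad\Longrightarrow\quad FH_*^{(a,b)}(f;G)\to FH_*^{(a,b)}(g;G)\text{ is zero}.
\end{equation}

A finite window $(a,b)$ is \emph{regular} if $a,b\notin\{0\}\cup\pm\Spec(N)$ for each of the finitely many contact hypersurfaces $N$ under discussion. We use only such windows. A filtered chain map is an \emph{equivalence} if it is a quasi-isomorphism in each of them. Since the complexes are free, it then remains one after tensoring with any $G$.

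Restricting to a cofinal set of Hamiltonians changes $C(f)$ by an equivalence. The construction allows a Hamiltonian to be listed more than once, so two systems of choices can be compared inside their disjoint union. Thus the choices do not matter.

\subsection{The two limits}
For a closed set $K$ let $\delta_K$ be $0$ on $K$ and $+\infty$ elsewhere. For compact sets $L\subset K\subset X$ put
$$
C(K,L)=\fib\big(C(\delta_K)\to C(\delta_L)\big),\qquad SH_*^{(a,b)}(K,L;G)=H_*\big(C^{(a,b)}(K,L)\otimes G\big).
$$
By~\eqref{eq:shift}, $C(\delta_\varnothing)$ is acyclic in each window, so $C(K,\varnothing)$ is equivalent to $C(\delta_K)$. We define
\begin{align}
SH_*(K,L;G)&=\varinjlim_b\ \varprojlim_a\ H_*\big(C^{(a,b)}(K,L)\otimes G\big),\label{eq:Cech}\\
\bSH_*(K,L;G)&=\varinjlim_b\ H_*\Big(\varprojlim_a\big(C^{(a,b)}(K,L)\otimes G\big)\Big).\notag
\end{align}
Proposition~\ref{prop:compare} shows that~\eqref{eq:Cech} agrees with~\eqref{eq:CO} for cobordism pairs.

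The maps in the tower of complexes are surjective. Its Milnor sequence, followed by the direct limit over $b$, gives~\eqref{eq:Milnor}. In particular, an equivalence induces isomorphisms on both $SH$ and $\bSH$.

\section{Transfer maps and homotopy invariance}

Within a fixed $\wh X$, the complexes $C(K,L)$ are strictly functorial for inclusions of compact pairs. It remains to change the ambient manifold.

\begin{lemma}[locality]\label{lem:locality}
Let $X\to X'$ be an exact codimension zero embedding, and let $f$ be a profile which is $+\infty$ outside $X$. The complexes $C^{<b}(f)$ formed in $\wh X$ and in $\wh X'$ are related by a zigzag of equivalences. It is natural in $f$, and compatible with increasing $b$ and with composition of embeddings.
\end{lemma}

\begin{proof}
Extend the embedding slightly past a level $r=\rho>1$. Add a compactly supported exact form to $\lambda'$ so that it restricts to $\lambda$; this does not change actions. Enlarge $X'$ within $\wh X'$ so that it contains the modification.

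Call a Hamiltonian $H'$ on $\wh X'$ \emph{adapted} if near $r=\rho$ it equals $\tau(r-1)$, where $\tau>\max(b,0)$ and $\tau\notin\Spec(\p X)$. Cutting it off there and extending linearly gives a Hamiltonian $H$ on $\wh X$. The adapted $H'\prec f$ are cofinal, and so are the corresponding $H$. For chains of adapted Hamiltonians we use data which have the same form near $r=\rho$, with $J$ cylindrical there.

By the no escape lemma~\cite[Lemma~7.2]{AS}, \cite[Lemma~2.2]{CO}, a trajectory with both asymptotes in $\{r<\rho\}$ stays in that region. Suppose that the output of a trajectory $u$ lies inside and its input $x_+$ outside. Let $S$ be the part of the cylinder which is mapped outside, and let $\tau_s$ be the slope along the homotopy. The computation in that lemma gives
$$
0\le E(u|_S)\le A_{H'_+}(x_+)+\int_{\p S}\tau_s\,dt\le A_{H'_+}(x_+)-\tau_+ ,
$$
the last step by Stokes' theorem and $\p_s\tau_s\le0$. This is impossible if $A_{H'_+}(x_+)<b$. So below action $b$ the outside orbits span a subcomplex, and the quotient is the complex formed in $\wh X$.

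To see that the projection is a quasi-isomorphism in the window $(a,b)$, we use the cofinal family of~\cite[Lemma~5.1]{CO}. Let $H'$ keep slope $\tau$ until $r=R$, stay constant up to $\{R\}\times\p X'$, and continue with a slope between $\tau/4$ and $\tau/2$. Let $\eta>0$ be less than the distance from $\tau$ to $\Spec(\p X)$. The outside orbits then have action at most $\tau-R\min(\eta,\tau/2)$, which is less than $a$ for large $R$.

For two successive embeddings we use Hamiltonians adapted to both. The two projections then compose to the projection of the composite. Taking one of the embeddings to be the identity shows that the choice of $\rho$ does not matter.
\end{proof}

The \emph{transfer map} of a morphism $f:(K,L)\to(K',L')$ is induced by the inclusion $C(K',L')\to C(fK,fL)$ followed by Lemma~\ref{lem:locality}.

\begin{proposition}\label{prop:homotopy}
The transfer maps make $SH$ and $\bSH$ into functors which satisfy the homotopy axiom, for every $G$.
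\end{proposition}

\begin{proof}
Functoriality follows from Lemma~\ref{lem:locality}. A homotopy of exact embeddings can be written as $f_t=\phi_t\circ f_0$, with $\phi_t$ a compactly supported Hamiltonian isotopy of $\wh X'$. If $H\prec\delta_{K'}$, then by compactness the Hamiltonians $H\circ\phi_t$, $t\in[0,1]$, have a common upper bound $\prec\delta_{f_0K}$. The same holds for $L'$ and $f_0L$.

Choose increasing cofinal sequences $H_i\prec\delta_{K'}$ and $H_i'\prec\delta_{L'}$ with $H_i\prec H_i'$. Choose such upper bounds inductively, so that they satisfy the same order relations. Pulling back the Floer data of the sequences by $\phi_t$ changes neither the counts nor the actions. Continuation from the pulled back data to the fixed upper bounds gives, for $t=0,1$, chain maps which represent $f_{t!}$ before the locality isomorphism for $f_0$ is applied. The moduli spaces parametrised by $t\in[0,1]$ give a homotopy between them. It does not increase the action, and it respects the subcomplex belonging to the first sequence. It therefore passes to the cones and to both limits.

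The same argument shows that $f_!$ does not depend on the extension of $f$ chosen in Lemma~\ref{lem:locality}, since any two extensions are isotopic near $X$.
\end{proof}

\section{Excision and duality}

\subsection{Cutting along a hypersurface}
The following lemma is a version over $\Z$, in finite action windows, of the argument of Varolgunes~\cite{Var}.

\begin{lemma}[barrier lemma]\label{lem:barrier}
Let a compact hypersurface $N$ divide $\wh X$ into closed parts $Z_0$ and $Z_1$. Let $f,g$ be profiles with $f\le g$ on $Z_0$ and $g\le f$ on $Z_1$. Assume that their common restriction to $N$ is locally constant, the value $+\infty$ being allowed. Then
$$
\fib\big(C(\min(f,g))\to C(f)\big)\longrightarrow\fib\big(C(g)\to C(\max(f,g))\big)
$$
is an equivalence, and so is the map with $f$ and $g$ interchanged.
\end{lemma}

\begin{proof}
Both claims say that the total complex of the square is acyclic in each window $(a,b)$.

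By lower semicontinuity, the Hamiltonians which are locally constant near $N$ are cofinal below each of the four profiles. Take $H\prec\min(f,g)$ and $H^+\prec\max(f,g)$ which agree and are locally constant on a closed tubular neighbourhood $T$ of $N$, with $H^+>H$ elsewhere. Write $H^+-H=\alpha+\beta$, with $\alpha$ supported in $Z_1$ and $\beta$ in $Z_0$. Then $H+\alpha\prec f$ and $H+\beta\prec g$, and the quadruples
$$H,\quad H+\alpha,\quad H+\beta,\quad H+\alpha+\beta$$
are cofinal. It suffices to prove that the square of Floer complexes of each such quadruple is acyclic.

Add the same small perturbation to all four Hamiltonians, so that they are nondegenerate and $a,b$ are not critical values. No orbit crosses $T$, so $\alpha$ or $\beta$ vanishes along each orbit. Adding small constants $0,\eps,\eps,2\eps$ makes the inequalities strict without changing the Floer equations or the generators in the window. We may therefore ignore these constants.

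We use homotopies $H+\sigma(s)\alpha+\sigma'(s)\beta$ with $\sigma,\sigma'$ monotone. We perturb $J$, and we perturb the homotopy where its $s$-derivative is nonzero. This makes all solutions regular, except possibly those which preserve the action. The latter are the $s$-independent solutions along which the $s$-derivative of the Hamiltonian vanishes. They are regular of index zero, because $\alpha$ and $\beta$ vanish to infinite order on their zero sets.

Now filter the total complex by the action. The filtration is finite, and the associated graded complex is a direct sum indexed by loops $x$. Suppose that $\beta$ vanishes along $x$. Then $x$ is an orbit of $H$ exactly when it is one of $H+\beta$, and an orbit of $H+\alpha$ exactly when it is one of $H+\alpha+\beta$. In both cases the actions agree and the graded continuation map sends $x$ to $\pm x$. The summand of $x$ is thus the cone of an isomorphism. The case in which $\alpha$ vanishes along $x$ is symmetric.
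\end{proof}

\begin{theorem}[excision]\label{thm:excision}
For every cobordism triple $(W,V,U)$, the map $C(W,V)\to C(W\setminus\Int U,V\setminus\Int U)$ is an equivalence.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:barrier} with $Z_0=U$, $f=\delta_V$ and $g=\delta_{W\setminus\Int U}$.
\end{proof}

\subsection{Comparison with the dynamical definition}
From now on a cobordism in $X$ may have several levels, as in~\cite[\S2.6]{CO}. That is, it is a disjoint union of layers $X_i\setminus\Int X_{i-1}$ of a chain of Liouville subdomains. Let $V$ be such a cobordism, or else the complement in $\wh X$ of the interior of a Liouville subdomain. Let $\Psi(V)$ be the directed set of smooth functions $\psi\ge0$ which vanish off $V$, depend only on the radial coordinate near $\p V$, and are linear with admissible slope on the ends contained in $V$.

\begin{lemma}\label{lem:prozero}
For each regular window and each $\psi\in\Psi(V)$ there is $\psi'\ge\psi$ in $\Psi(V)$ such that
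$FH_*^{(a,b)}(\delta_V-\psi';G)\to FH_*^{(a,b)}(\delta_V-\psi;G)$ is zero.
\end{lemma}

\begin{proof}
Let $V'$ be obtained from $V$ by removing collars of width $\eps$ along $\p V$. We claim that for small $\eps$ the map
\begin{equation}\label{eq:collar}
C^{(a,b)}(\delta_V-\psi)\to C^{(a,b)}(\delta_{V'}-\psi)
\end{equation}
is a quasi-isomorphism. The lemma then follows from~\eqref{eq:shift}, on choosing $\psi'\ge\psi$ with $\psi'\ge\psi+(b-a)$ on $V'$.

We remove the collars one at a time. Let $N=\p X_i=\{r=1\}$ be a level of $\p V$. An orbit of a radial Hamiltonian $h$ near $N$ has action $r\theta-h(r)$, with $\theta\in\{0\}\cup\pm\Spec(N)$. Since the window is regular, there is $\eta>0$ such that this action differs from $a$ and $b$ whenever $|r-1|\le2\eta$ and $|h(r)|\le2\eta$. Choose $\eps<\eta$ so that $\psi$ is radial and at most $\eta$ on the collar. We use the standard fact that a monotone homotopy, which changes Hamiltonians at infinity only by constants and along which $a,b$ are never critical values, induces an isomorphism in the window $(a,b)$.

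Suppose first that $N$ is a negative boundary. For $c\in[1,1+\eps]$ let $H_c$ be the following smoothed function on $[1-\eps,1+\eps]\times N$. It lies just below $-\psi$ for $r\ge c$. As $r$ decreases from $c$ it rises with a steep noncritical slope to a large value independent of $c$, and then stays constant. Outside this region $H_c$ is independent of $c$, and is chosen so that its orbits there avoid the actions $a,b$. The pairs $(H_1,H_{1+\eps})$ are cofinal for the two profiles in~\eqref{eq:collar}. At the upper corner $h'\le0$, so the orbits there have action at most $-h<a$. The remaining orbits in the region avoid $a,b$ by the choice of $\eta$. This proves the claim for $N$.

Suppose now that $N$ is a positive boundary. Apply Lemma~\ref{lem:barrier} along $\{r=1\pm\eps\}$. It shows that the cone of~\eqref{eq:collar} does not change if both profiles are altered in the same way outside $[1-\eps,1+\eps]\times N$; two such alterations are compared with their maximum. So we may take $V=X_i$, and by Lemma~\ref{lem:locality} we may work in $\wh X_i$. For $c\in[1-\eps,1]$ let $H_c$ lie just below $-\psi$ up to $r=c$, and continue with a fixed steep noncritical slope. Again $a,b$ are never critical values, and the claim follows.
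\end{proof}

\begin{proposition}\label{prop:compare}
For a cobordism pair $(W,V)$ and every $G$ there are isomorphisms
$$
SH_*^{(a,b)}(W,V;G)\cong\varinjlim_\varphi\ \varprojlim_\psi\ FH_*^{(a,b)}(\varphi-\psi;G),
$$
compatible with changes of the regular window. Hence~\eqref{eq:Cech} agrees with~\eqref{eq:CO}.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:barrier} along $\p V$ to the profiles $\varphi$ and $\delta_V-\psi$. Their minimum is $\varphi-\psi$ and their maximum is $\delta_V$. We obtain a long exact sequence
$$
\dots\to T_*^\varphi\to FH_*^{(a,b)}(\varphi-\psi;G)\to FH_*^{(a,b)}(\delta_V-\psi;G)\to T^\varphi_{*-1}\to\cdots,
$$
where $T^\varphi_*$ is the homology of $\fib(C^{(a,b)}(\varphi)\to C^{(a,b)}(\delta_V))\otimes G$. This group does not depend on $\psi$. By Lemma~\ref{lem:prozero} the first map is an isomorphism of pro-groups, so $T_*^\varphi$ is the inverse limit over $\psi$. Finally, $C(\delta_W)$ is the union of the complexes $C(\varphi)$.
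\end{proof}

\begin{proposition}[duality]\label{prop:duality}
Let $F\subset\Int X$ be a Liouville subdomain. For $a<0<b$ there are isomorphisms
$$
SH_j^{(a,b)}(X,X\setminus\Int F;G)\cong H^{-j}\big(\Hom(C^{<-a}(\delta_F),G)\big),
$$
compatible with changes of the window and with inclusions of subdomains $F$.
\end{proposition}

\begin{proof}
Let $Z=\wh X\setminus\Int F$ and $\psi\in\Psi(Z)$. Apply Lemma~\ref{lem:barrier} along $\p F$ to $\delta_X$ and $\delta_Z-\psi$. Their minimum is $-\psi$ and their maximum is $\delta_{X\setminus\Int F}$. As above, Lemma~\ref{lem:prozero} identifies the left hand side with $\varprojlim_\psi FH_j^{(a,b)}(-\psi;G)$. This identification is natural in $F$.

Reversing loops identifies the Floer complex of $-\psi$ in the window $(a,b)$ with the dual of that of $\psi$ in the window $(-b,-a)$, compatibly with continuation~\cite[\S3.2]{CO}. Take a cofinal sequence of functions $\psi$ as in the proof of Lemma~\ref{lem:locality}. Once the slope at $\p F$ is large enough, no further orbits enter the window, and the continuation maps are isomorphisms over $\Z$. So these complexes compute $C^{(-b,-a)}(\delta_F)$. Since $F$ is a Liouville domain, $C^{<-b}(\delta_F)$ is acyclic, and the result follows.
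\end{proof}

\section{The exact triangle of a pair}

\begin{proof}[Proof of Theorem~\ref{thm:derived}, and of Theorem~\ref{thm:main} except for necessity in {\rm(ii)}]
Functoriality, homotopy and excision for both theories are Proposition~\ref{prop:homotopy} and Theorem~\ref{thm:excision}. The sequence
$$0\to C(\delta_V)[1]\to C(W,V)\to C(\delta_W)\to0$$
is split as a sequence of filtered groups. It stays exact after passing to a window, tensoring with $G$, and taking the inverse limit over $a$. This gives the exact triangle for $\bSH$. Taking homology before the limits gives~\eqref{eq:triangle}.

It remains to show that the $\varprojlim^1$ term in~\eqref{eq:Milnor} vanishes when $G$ is algebraically compact, for then $SH=\bSH$.

First, $SH^{(a,b)}_*(W,V;\Z)$ is finitely generated. Indeed, for a single layer the group is the Floer homology of one Hamiltonian, because the continuation maps in a cofinal family are eventually triangular with ones on the diagonal~\cite[\S7.1]{CO}. By Lemma~\ref{lem:barrier}, disjoint layers contribute a direct sum. The case of a pair follows from the long exact sequence.

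Thus $C^{(a,b)}(W,V)$ is homotopy equivalent to a finitely generated free complex. If $G$ is a compact group, then the groups $SH^{(a,b)}_j(W,V;G)$ form a tower of compact Hausdorff groups and continuous maps. Such a tower has $\varprojlim^1=0$, because the map $1-\mathrm{shift}$ on the product has dense and compact image. The vanishing passes to direct summands of $G$.
\end{proof}

\begin{remark}\label{rmk:surfaces}
In dimension $2$ the $\varprojlim^1$ term vanishes for every $G$. The iterates of a boundary circle lie in distinct free homotopy classes of $X$ if the circle is not contractible. If it is contractible, it bounds a disc and the degrees of its iterates tend to $\pm\infty$. So in a given degree and class the tower is eventually constant. Each window contains only finitely many classes, and the Mittag-Leffler condition follows.
\end{remark}

\section{Weinstein domains with rational symplectic homology}

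\subsection{Matrices and handlebodies}
Let $M$, $\pi$ and $\Theta$ be as in Theorem~\ref{thm:local}.

\begin{lemma}\label{lem:handlebody}
There is a regular neighbourhood $B\subset M$ of a connected finite graph, and a compact codimension zero submanifold $A\subset\p B$, such that $C_*(B,A;\Z\pi)$ is homotopy equivalent to a complex $(\Z\pi)^\ell\to(\Z\pi)^m$ in degrees $2$ and $1$. Applying $\Hom_\pi(\,\cdot\,,E)$ to this complex gives $\Theta:E^m\to E^\ell$.
\end{lemma}

\begin{proof}
In a small ball in $M$ take a vertex $o$ and disjoint oriented edges $e_1,\dots,e_m$. Write the $i$th row of $\Theta$ as
$$\textstyle\sum_k\eps_k\,g_k\,e_{j_k},\qquad \eps_k=\pm1,\quad g_k\in\pi.$$
By inserting cancelling terms we may assume that every $e_j$ occurs. Form a loop $w_i$ at $o$ which runs in turn through the edges $e_{j_k}$, in the directions $\eps_k$. All connections are made by new \emph{auxiliary} edges, each used only once. Choose these so that the part of $w_i$ before the $k$th passage, closed up in the ball, represents $g_k$. Since $n\ge3$, the resulting graph $\Gamma$ can be embedded in $M$. Let $B$ be its regular neighbourhood.

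Let $\Delta$ be the graph which has the vertices of $\Gamma$, a copy of each auxiliary edge, and one loop for each $w_i$. We claim that the evident map $\Delta\to\Gamma\subset B$ is homotopic to an embedding into $\p B$. For $n\ge4$ this is general position.

For $n=3$, view $\p B$ as a union of tubes and of spheres with holes. Along the tube of $e_j$ the loops $w_i$ run as parallel strands. On the sphere at an endpoint of $e_j$, put the hole of $e_j$ at the north pole and the vertex of $\Delta$ at the south pole. Put the auxiliary holes along the equator, in the cyclic order of the strands. Each auxiliary hole has to be joined once to each pole, which is possible without crossings. On the sphere at $o$ all strands run straight to the vertex. Each auxiliary tube carries just two strands, and these can always be connected disjointly. This proves the claim.

Let $A$ be a regular neighbourhood of $\Delta$ in $\p B$. Then $C_*(B,A;\Z\pi)$ is the cone of $C_*(\Delta;\Z\pi)\to C_*(\Gamma;\Z\pi)$. The vertices and the auxiliary edges cancel, leaving the map $w_i\mapsto\sum_k\eps_kg_ke_{j_k}$.
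\end{proof}

\subsection{Removing a disc}
We write $\cW(X)$ for the category of perfect modules over the wrapped Fukaya category of $X$, with coefficients in a field $\K$. A Lagrangian is \emph{regular} if, after a Weinstein homotopy which keeps it Lagrangian, the Liouville field is tangent to it. We use the following known results.

\begin{enumerate}
\item[(a)] A regular Lagrangian disc $D\subset X$ with Legendrian boundary is, after a Weinstein homotopy, the cocore of a critical handle which is attached last~\cite[Proposition~2.3]{EGL}.
\item[(b)] If $F$ is obtained from $X$ by removing that handle, then $\cW(F)$ is the quotient of $\cW(X)$ by $D$, up to direct summands~\cite[Proposition~11.2]{GPS24}.
\item[(c)] The category $\cW(X)$ is generated by the cocores~\cite{CDGG,GPS24}. If $X$ is obtained from $X_0$ by attaching subcritical handles, the inclusion of the Lagrangians which avoid the handles induces an equivalence $\cW(X_0)\simeq\cW(X)$~\cite[Corollary~1.29]{GPS24}.
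\item[(d)] For a Weinstein domain $F$, we have $SH_*(F;\K)=0$ if and only if $\cW(F)=0$. One implication holds because wrapped Floer homology is a unital module over symplectic homology~\cite{Ri}. The other holds because the open-closed map is an isomorphism~\cite[Theorem~1.4]{CDGG}, \cite{Ga}.
\item[(e)] Floer theory with a closed exact graded spin Lagrangian $M\subset X$ defines a functor $\Phi:\cW(X)\to\Perf C_*(\Omega M;\K)$~\cite{Ab12}. It is an equivalence for $X=D^*M$~\cite{Ab11,Ab12}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
\emph{Step 1: the disc.} Let $(B,A)$ be as in Lemma~\ref{lem:handlebody}. Take a Morse function on $M$ which has $B$ as a sublevel set, with one minimum and otherwise only points of index $1$ in $B$. It gives $D^*M$ a Weinstein structure whose Liouville field is tangent to $M$ and whose stable manifolds lie in $M$~\cite[Example~11.12]{CE}. There is a sublevel set $Y$ with $Y\cap M=B$. The remaining handles are attached in an arbitrarily small neighbourhood of the Legendrian $\p B\subset\p Y$.

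Choose a small function $g$ on $\p B$, with $0$ as a regular value, such that $\{g\le0\}=A$. In a $1$-jet neighbourhood of $\p B$ in $\p Y$, the Legendrian $j^1g$ is disjoint from $\p B$. A small Hamiltonian isotopy, conical near the boundary, moves $B$ to a Lagrangian $L\subset Y$ with $\p L=j^1g$. Since $B$ is regular in $Y$, so is $L$.

Choose disjoint framed circles in $\p L$, one running once over each $1$-handle of $L\cong B$. Attaching $2$-handles along them turns $L$ into a disc. We can arrange that the spin structure which $L$ inherits from $M$ extends over this disc. Indeed, the obstruction on a given circle is changed by adding a meridian if $n=3$, and by twisting the framing if $n\ge4$.

Along these circles attach to $Y$ the Weinstein handles $D^*(D^2\times D^{n-2})$ of index $2$, with the given framings. Their zero sections extend $L$ to a regular Lagrangian disc $D$; these are coupled handles in the sense of~\cite[\S2]{EGL}. Now attach the remaining handles of $D^*M$, and call the result $X$. These last handles miss $\p D$, so $D$ is regular in $X$. They also miss the new $2$-handles, so $X$ is $D^*M$ with subcritical handles attached.

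The oriented Lagrangian distribution of $D^*M$ determined by $TM$ is homotopic over $Y$ to the one determined by $TL$. It therefore extends over $X$ by means of $TD$. So the standard trivialisation of the canonical bundle extends to $X$. Let $F\subset X$ be the subdomain given by~(a).

\emph{Step 2: the object represented by $D$.} Put $\cA=C_*(\Omega M;\K)$. Holomorphic polygons with boundary on $M$ and on Lagrangians which avoid the new handles do not enter these handles. So the functor $\Phi$ for $X$ restricts to the one for $D^*M$. By~(c) and~(e), it is an equivalence $\cW(X)\simeq\Perf\cA$.

Let $P=\Phi(D)$. Its reduction $\bar P$ along $\cA\to H_0(\cA)=\K\pi$ is the Floer complex of $D$ and $M$ with coefficients in $\K\pi$. All intersection points lie in $Y$. The Liouville form vanishes on both Lagrangians outside $Y$, so the strips stay in $Y$~\cite[Lemma~7.2]{AS}. There $D$ is the graph of the differential of a small function on $B$, equal to $rg$ near the boundary. The Floer complex is therefore the Morse complex of this function~\cite{Fl}. Up to a shift,
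$$\bar P\simeq C_*(B,A;\K\pi).$$
(With the opposite sign convention for Floer complexes, replace $g$ by $-g$.)

The algebra $\cA$ lives in nonnegative degrees. Hence the lowest nonzero homology of a perfect module equals that of its reduction, and a perfect module with acyclic reduction is zero. The inclusion of the lower term $(\K\pi)^m$ into $\bar P$ therefore lifts to a map from a shift of $\cA^m$ to $P$. The cone of this lift reduces to $(\K\pi)^\ell$ in a single degree, so by the same two facts it is a shift of $\cA^\ell$. Thus, up to a shift, $P$ is the cone of a map $\cA^\ell\to\cA^m$ which lifts the differential in Lemma~\ref{lem:handlebody}. For an $\cA$-module $\mathcal E$ we conclude that
\begin{equation}\label{eq:orth}
\mathrm{RHom}_\cA(P,\mathcal E)=0\iff\Theta:H_*(\mathcal E)^m\to H_*(\mathcal E)^\ell\text{ is bijective}.
\end{equation}

\emph{Step 3: conclusion.} By~(b) and~(d), $SH_*(F;\K)\ne0$ if and only if $P$ does not split-generate $\Perf\cA$. This happens if and only if $\mathrm{RHom}_\cA(P,\mathcal E)=0$ for some nonzero module $\mathcal E$, not necessarily perfect. The homology of an $\cA$-module is a $\K\pi$-module, and every $\K\pi$-module is an $\cA$-module. The theorem now follows from~\eqref{eq:orth}.
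\end{proof}

\subsection{Inverting all primes}\label{sec:primes}
Let $\mathrm{Nil}$ be the closed oriented $3$-manifold whose fundamental group is the Heisenberg group
$$\mathrm{Heis}=\langle s,t,q\mid sts^{-1}=qt,\ q\text{ central}\rangle.$$
For $n\ge3$ we take the spin manifold
$$
M=(\mathrm{Nil}\times T^{n-3})\,\#\,(S^1\times S^{n-1})\,\#\,(S^1\times S^{n-1}),\qquad\pi=(\mathrm{Heis}\times\Z^{n-3})*\langle x,y\rangle .
$$
Let $\Theta$ be the block diagonal matrix with blocks
$$
\Theta_1=1+t,\quad\Theta_2=t^2-q,\quad
\Theta_3=\begin{pmatrix}t-1\\(t-1)x\end{pmatrix},\quad
\Theta_4=\begin{pmatrix}t-1\\(t-1)x(q-2)\\(t-1)y\end{pmatrix}.
$$
The last two blocks force $2$ to be an eigenvalue of $q$. The first two then force $2$ to have infinite order in $\K^*$.

\begin{lemma}\label{lem:Heis}
The matrix $\Theta$ is bijective on some nonzero $\Q\pi$-module. For every prime $p$, it is bijective on no nonzero $\F_p\pi$-module.
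\end{lemma}

\begin{proof}
Suppose that $\Theta$ is bijective on an $\F_p\pi$-module $E\ne0$. Choose $v$ with $\Theta_4v=(0,0,v')$ and $v'\ne0$. Then $v\ne0$ and $tv=v$. Since $q$ commutes with $t$, we have $\Theta_3(q-2)v=0$, and hence $qv=2v$. As $q$ is invertible, $p$ is odd. The vectors $v_k=s^{-k}v$ are nonzero and satisfy
$$tv_k=2^kv_k,\qquad qv_k=2v_k.$$
Let $d$ be the order of $2$ in $\F_p^*$. If $d$ is even, then $\Theta_1v_{d/2}=0$. If $d$ is odd, then $\Theta_2v_{(d+1)/2}=0$. Either case is a contradiction.

Over $\Q$, let $E_0$ be the sum of countably many copies of $\Q[\xi,\eta]$, with $t=1+\p_\xi$ and $q=2+\p_\eta$. These operators commute and are invertible. Let $E=\bigoplus_{k\in\Z}s^{-k}E_0$ be the induced representation of $\mathrm{Heis}$, and let $\Z^{n-3}$ act trivially. On $s^{-k}E_0$ the operators $t-2^k$ and $q-2$ are locally nilpotent. Since $1+2^k\ne0$ and $4^k\ne2$, the blocks $\Theta_1$ and $\Theta_2$ are bijective.

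The operator $t-1$ is surjective on $E$. Its kernel $E'$ consists of the elements of $E_0$ which do not depend on $\xi$. The operator $q-2$ maps $E'$ onto itself, and its kernel $E''\subset E'$ consists of the constants. Let $S$ be a complement of $E'$ in $E$, so that $t-1:S\to E$ is bijective. The spaces $E'$, $E''$ and $S$ all have countably infinite dimension and codimension. So we can let $x$ and $y$ act by linear automorphisms with $xE'=S$ and $yE''=S$. Then $(t-1)x:E'\to E$ and $(t-1)y:E''\to E$ are bijective. Reading the rows from top to bottom, we see that $\Theta_3$ and $\Theta_4$ are bijective.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rational}]
Theorem~\ref{thm:local} and Lemma~\ref{lem:Heis} give a domain $F$ with $SH_*(F;\Q)\ne0$ and $SH_*(F;\F_p)=0$ for all $p$. By the Bockstein sequence, every prime acts invertibly on $SH_*(F;\Z)$. Hence $SH_*(F;\Z)=SH_*(F;\Q)$.
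\end{proof}

\section{Failure of exactness}

Let $F\subset X$ be the domains which Theorem~\ref{thm:local} associates to the data $M,\Theta$ of~\S\ref{sec:primes}. We consider the complexes
$$\mathcal P=C(\delta_X),\qquad\mathcal Q=C(\delta_F)$$
and the inclusion $u:\mathcal P\to\mathcal Q$, which induces the transfer map $SH_*(X;\Z)\to SH_*(F;\Z)$.

\begin{lemma}\label{lem:retract}
In the derived category of abelian groups, the inclusion $\Z\to\Q$, placed in degree $n$, is a retract of $u$.
\end{lemma}

\begin{proof}
Subcritical handles do not change symplectic homology~\cite{Ci,Fa}. Since $M$ is spin, we thus have a ring isomorphism $SH_*(X;\Z)\cong H_*(\cL M;\Z)$, where the free loop space carries the Chas--Sullivan product~\cite{Ab15}. The part of degree $n$ is a commutative ring with unit $[M]$. We first show that it has the form $\Z\cdot1\oplus I$, where $I$ consists of nilpotent elements.

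Let $ev:\cL M\to M$ be the evaluation map and let $O\subset M$ be an open ball. Consider
$$
\epsilon:H_n(\cL M)\to H_n\big(\cL M,ev^{-1}(M\setminus O)\big)\cong H_0(\Omega M)=\Z\pi .
$$
Moving $O$ around a loop shows that the image of $\epsilon$ consists of elements fixed by conjugation. In the free product $\pi$ every nontrivial conjugacy class is infinite. So the image is $\Z\cdot1$, and $\epsilon[M]=1$. Let $I=\ker\epsilon$. Since all balls are isotopic, a class in $I$ can be represented by loops based outside any given ball. The Chas--Sullivan product intersects the sets of base points. If $M$ is covered by $k$ balls, the $k$th power of every class in $I$ therefore vanishes.

The transfer map is a unital ring homomorphism~\cite{Ri}, and $SH_n(F;\Z)$ is a nonzero commutative $\Q$-algebra. The $\Q$-span of $u_*I$ consists of nilpotent elements, so it does not contain $1$. Choose a linear form $\epsilon':SH_n(F;\Z)\to\Q$ with $\epsilon'(1)=1$ and $\epsilon'(u_*I)=0$. The two units, together with $\epsilon$ and $\epsilon'$, exhibit $\Z\to\Q$ as a retract of $u_*$.

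A complex of abelian groups is isomorphic in the derived category to the sum of its homology groups, so these four maps can be realised there. The two resulting squares commute, because a morphism into a complex whose homology is a $\Q$-vector space is determined by its effect on homology.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Put
$$V=[1,2]\times\p X,\qquad X^+=X\cup V,\qquad W=X^+\setminus\Int F.$$
Then $(W,V)$ is a pair with filling $F$, of the form stated in the theorem. Assume that its triangle~\eqref{eq:triangle} is exact. We omit $G$ from the notation for symplectic homology.

\emph{Step 1: passing to the triple $(X^+,W,V)$.} For $j<0$ we have $SH_j(X^+;\Z)=H_j(\cL M)=0$. The integral groups in windows $a<0<b$ are finitely generated and independent of $a$, so in negative degrees they are killed by increasing $b$. Doing this twice and using universal coefficients, we find for each $b$ some $b'$ such that $SH_j^{(a,b)}(X^+)\to SH_j^{(a,b')}(X^+)$ vanishes for all $a<0$ and $j<0$. The long exact sequences in finite windows now show that
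$$
\p:SH_j(W)\to SH_{j-1}(X^+,W),\qquad\p:SH_j(V)\to SH_{j-1}(X^+,V)
$$
are isomorphisms for $j<0$. Up to signs, they identify the sequence of the pair $(W,V)$ in negative degrees with that of the triple. Since $1-n<0$, the sequence
\begin{equation}\label{eq:triple}
SH_{-n}(X^+,W)\to SH_{-n}(X^+,V)\to SH_{-n}(W,V)\to SH_{-n-1}(X^+,W)
\end{equation}
is exact.

\emph{Step 2: a condition on towers.} Let $\mathcal P_k$ and $\mathcal Q_k$ be the parts of $\mathcal P$ and $\mathcal Q$ of action less than $c_k$, for a sequence of regular values $c_k\to\infty$. By Proposition~\ref{prop:duality}, in the window $(-c_k,b)$ the first map in~\eqref{eq:triple} is
$$
\alpha_k=u^*:S_k=H^n\big(\Hom(\mathcal Q_k,G)\big)\longrightarrow T_k=H^n\big(\Hom(\mathcal P_k,G)\big).
$$
By the same proposition and the five lemma, none of the terms depends on $b>0$. So~\eqref{eq:triple} is the inverse limit over $k$ of exact sequences. Since inverse limits preserve kernels, the kernel of its second map is $\varprojlim\im\alpha_k$, and the kernel of its third map is $\varprojlim\coker\alpha_k$. Exactness therefore says that both maps
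\begin{equation}\label{eq:onto}
\varprojlim S_k\to\varprojlim\im\alpha_k,\qquad\varprojlim T_k\to\varprojlim\coker\alpha_k
\end{equation}
are surjective. This property depends only on the morphism of pro-groups $(\alpha_k)$, and it passes to retracts.

\emph{Step 3: the retract.} Each $\mathcal P_k$ and $\mathcal Q_k$ is homotopy equivalent to a finitely generated free complex. Homotopy classes of maps out of such a complex commute with increasing unions. It follows that the pro-groups $(T_k)$ and $(S_k)$ depend only on the objects $\mathcal P$ and $\mathcal Q$ of the derived category, and do so functorially. Write $\Q=\bigcup_k\frac1{k!}\Z$. By Lemma~\ref{lem:retract}, the restriction maps
$$
\Hom\big(\tfrac1{k!}\Z,G\big)\to\Hom(\Z,G)=G
$$
form a retract of $(\alpha_k)$. Their images are the groups $k!\,G$. By~\eqref{eq:onto}, both maps
$$
\Hom(\Q,G)\to\bigcap_kk!\,G,\qquad G\to\varprojlim G/k!\,G
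$$
are surjective. The first surjectivity shows that $\bigcap_kk!\,G$ is divisible, so it has a complement $G'$ in $G$. The second shows that $G'\to\varprojlim G'/k!\,G'$ is an isomorphism. Hence $G$ is algebraically compact.
\end{proof}

\begin{remark}
The proof also measures the failure over $\Z$. At the term $SH_{-n}(W,V;\Z)$, the group $\ker j_!/\im\p$ has the uncountable group $\wh\Z/\Z$ as a direct summand, where $\wh\Z=\varprojlim\Z/k!\,\Z$.
\end{remark}

\end{document}
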